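\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{rk}[defn]{Remark}
\newtheorem{ques}[defn]{Question}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ricinf}{\mathfrak{Ric}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\jy}{\langle y\rangle}

\title[Unique continuation from a point at infinity]{Unique continuation from a point at infinity for conical Ricci expanders}
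\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that two expanding gradient Ricci solitons coming out of the same cone coincide near infinity as soon as their obstruction tensor vanishes to infinite order at a single point of the link, or on a set of positive measure. No finite order of vanishing suffices. We also prove the sharp pointwise decay of their difference, and that the obstruction tensor always exists and is smooth when the cone is. The curvature is only required to decay faster than linearly.
\end{abstract}
\maketitle

\section{Introduction}

We ask how much information at infinity is needed to tell two conical Ricci expanders apart. An expanding gradient Ricci soliton is a triple $(M^n,g,\nabla^gf)$ with
$$\nabla^{g,2}f=\Ric(g)+\frac g2.$$
We always normalize the potential function by $|\nabla^gf|^2+\R_g=f$. Such a soliton generates a self-similar Ricci flow, which starts from a metric cone if the curvature decays at infinity. The cone does not determine the soliton \cite{AK}. What is missing is a tensor on the link of the cone, which appears in the asymptotics at the order $r^{-n}e^{-r^2/4}$. All our arguments take place on one end, so we use the following setting.

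\begin{defn}\label{def-end}
Let $\delta\in(1,2]$. A conical end of order $\delta$ is an (incomplete) expanding gradient Ricci soliton $(E^n,g,\nabla^gf)$ such that $f$ is a proper map onto an interval $(a,+\infty)$ with connected level sets, and
$$|\Rm(g)|=O(f^{-\delta/2})\quad\text{as }f\to+\infty.$$
It is smooth at infinity if $|\nabla^k\Rm(g)|=O(f^{-1-k/2})$ for all $k\geq0$. In that case we take $\delta=2$.
\end{defn}

Let $\varphi_t$ be the flow of $V:=\nabla^gf$. If $u$ is a tensor with $i$ contravariant and $j$ covariant indices, put
\begin{equation}\label{eq-us}
u(s):=s^{(j-i)/2}\varphi_{-\log s}^*u,\qquad 0<s\leq1.
\end{equation}
Letting $s$ go to $0$ amounts to following $u$ to infinity along the flow lines of $V$. The family $g(s)$ is a Ricci flow. It converges in $C^1_{loc}$ to a cone metric $g_C=dr^2+r^2g_X$, for which $V=r\partial_r/2$ and $f=r^2/4+o(1)$: see appendix \ref{sec-app}. The link $X$ is the closed connected manifold of flow lines of $V$. The metric $g_X$ is smooth if the end is smooth at infinity.

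\begin{defn}\label{def-same}
Two conical ends $(E_i,g_i,\nabla^{g_i}f_i)_{i=1,2}$ of order $\delta$ come out of the same cone if neighborhoods of infinity in $E_1$ and $E_2$ are identified by a smooth diffeomorphism in such a way that $\nabla^{g_1}f_1=\nabla^{g_2}f_2$ and $|g_2-g_1|_{g_1}\to0$ at infinity.
\end{defn}

For ends that are smooth at infinity, any isometry of the links extends by homogeneity to such an identification: see also \cite{CDS} and \cite[Section 2.1]{DS}. For rougher links, the smoothness of the identification is part of our hypothesis.

Unique continuation at infinity for expanders was first proved by Deruelle \cite{De}, by analogy with conformally compact Einstein metrics \cite{Bi,AH}. He considers ends that are smooth at infinity and whose cone has small Ricci curvature. He assumes that the obstruction tensor, which is the limit of $r^{n-2}e^{r^2/4}(\Ric(g_2)-\Ric(g_1))$, exists and is smooth, and shows that the ends are isometric if it is identically zero. Bernstein \cite{Be} obtained a counterpart for the mean curvature flow by means of a frequency function. Building on his method, Deruelle and Schulze \cite{DS} proved the strongest result we know of: for any two expanders coming out of the same smooth cone, $r^ne^{r^2/4}(g_2-g_1)$ has a limit in $L^2(X)$, and the two metrics agree near infinity if and only if this limit vanishes on the whole link. For a general cone, \cite{DS} gives neither a pointwise bound at this rate nor the regularity of the limit.

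Our first theorem supplies both, and requires no assumption on the derivatives of the curvature.

\begin{theo}\label{theo-A}
Let $g_1$ and $g_2$ be two conical ends of order $\delta\in(1,2]$ coming out of the same cone, and let $f:=f_1$. Then $|g_2-g_1|=O(f^{-n/2}e^{-f})$. Moreover, there is a continuous symmetric $2$-tensor $\Ricinf=\Ricinf(g_2-g_1)$ on $X$ such that, locally uniformly,
\begin{align*}
\lim_{s\to0}\Big(f^{\frac n2-1}e^f\big(\Ric(g_2)-\Ric(g_1)\big)\Big)(s)
&=-\frac12\lim_{s\to0}\Big(f^{\frac n2}e^f(g_2-g_1)\Big)(s)\\
&=r^2\,\Ricinf+(\tr_{g_X}\Ricinf)\,dr^2.
\end{align*}
If $g_1$ is smooth at infinity, then $\Ricinf$ is smooth and both limits hold in $C^\infty_{loc}$.
\end{theo}

We call $\Ricinf$ the obstruction tensor. Up to a dimensional constant it is the tensor of \cite{De}: see remark \ref{rk-gauge}. We say that it vanishes to infinite order at $x_0\in X$ if $|\Ricinf|(x)=O(d(x,x_0)^N)$ for every $N$. The main result is that a single point of the link is enough.

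\begin{theo}\label{theo-B}
Let $g_1$ and $g_2$ be two conical ends of order $\delta\in(1,2]$ coming out of the same cone. Assume that $\Ricinf(g_2-g_1)$ vanishes to infinite order at one point of $X$, or that it vanishes on a subset of $X$ of positive measure. Then $g_1=g_2$ and $f_1=f_2$ in a neighborhood of infinity.
\end{theo}

No analyticity of the link is assumed. In the smooth case, it follows that two distinct expanders cannot be too close on any unit ball far out.

\begin{coro}\label{coro-C}
In the setting of theorem \ref{theo-B}, assume that $g_1$ is smooth at infinity and that $g_1$ and $g_2$ do not coincide near infinity. Then the zero set of $\Ricinf(g_2-g_1)$ lies in a countable union of smooth hypersurfaces of $X$. Moreover, there are $c,N>0$ such that, whenever $f(p)$ is large,
$$\sup_{B_{g_1}(p,1)}e^f|\Ric(g_2)-\Ric(g_1)|\geq c\,f(p)^{-N}.$$
\end{coro}

\begin{coro}\label{coro-D}
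\begin{enumerate}
\item Two complete, connected and simply connected gradient expanders having ends as in theorem \ref{theo-B} are isometric.
\item Let $(M^n,g,\nabla^gf)$ be a complete connected gradient expander with an end that is smooth at infinity and has a Ricci flat cone. Assume there are points $p_j$ going to infinity in this end such that $\sup_{B(p_j,1)}e^f|\Ric(g)|=O(f(p_j)^{-N})$ for every $N$. Then $(M,g)$ is Euclidean space.
\end{enumerate}
\end{coro}

The order of vanishing in theorem \ref{theo-B} cannot be lowered.

\begin{prop}\label{prop-E}
For every $N$, there are two K\"ahler conical ends, smooth at infinity and coming out of the flat cone $\mathbb{C}^2$, whose obstruction tensor vanishes to order at least $N$ at a point of $\mathbb{S}^3$ but is not identically zero.
\end{prop}

Here is the idea of the proof. Following Kotschwar \cite{Ko} and Kotschwar--Wang \cite{KW}, we encode the two metrics in an equation for the difference of the derivatives of their curvature tensors, coupled to an ordinary differential equation. As in \cite{De,Be,DS}, dividing by the expected Gaussian decay turns $\Delta+\nabla_V$ into $\Delta-\nabla_V$. In those papers the latter operator is studied on the end, through quantities integrated over the whole link. We use \eqref{eq-us} to read it as a uniformly parabolic \emph{backward} heat operator along the Ricci flow $g(s)$. This is a version of the classical Appell transform. The obstruction tensor becomes the value of the solution at $s=0$, and the problem becomes local on the cone.

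Theorem \ref{theo-A} then reduces to interior parabolic regularity, once a sharp bound is known. Theorem \ref{theo-B} becomes a statement of space-like strong unique continuation. For parabolic inequalities with bounded coefficients, such statements are due to Poon \cite{Po}, Escauriaza--Fern\'andez \cite{EF}, Fern\'andez \cite{Fe}, Alessandrini--Vessella \cite{AV} and Escauriaza--Fern\'andez--Vessella \cite{EFV}. These results do not cover our system, which has a term that is nonlocal in time and coefficients that blow up at $s=0$. We adapt their strategy and give full proofs.

The condition $\delta>1$ makes the coefficients of the parabolic operator Lipschitz in space. We leave the following open.

\begin{ques}
Does theorem \ref{theo-B} hold if the curvature decays only like $r^{-\delta}$ with $0<\delta\leq1$?
\end{ques}

Section \ref{sec-bounds} contains the sharp pointwise bounds, and section \ref{sec-A} the proof of theorem \ref{theo-A}. Two Carleman inequalities are proved in section \ref{sec-carl}. They are used in section \ref{sec-B} to prove theorem \ref{theo-B}, after which we prove the corollaries and proposition \ref{prop-E}.

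\section{A priori pointwise bounds on the difference of two expanders}\label{sec-bounds}

From now on $g:=g_1$, $f:=f_1$ and $h:=g_2-g_1$, and we work where $f$ is large. Norms and derivatives refer to $g$, and $\Delta_f:=\Delta+\nabla_V$. A tensor \emph{decays rapidly} if it is $O(r^{-N})$ for all $N$. The symbol $\cO^\mu$ stands for a smooth tensor $W=O(r^\mu)$ which, in case $g$ is smooth at infinity, also satisfies $\nabla^kW=O(r^{\mu-k})$ for all $k$. Contractions are denoted by $\ast$.

Subtracting the soliton equations $\Li_Vg_i=g_i+2\Ric(g_i)$ gives
\begin{equation}\label{eq-h}
2\big(\Ric(g_2)-\Ric(g)\big)=\Li_Vh-h=\nabla_Vh+\Ric(g)\ast h.
\end{equation}

\begin{lemma}\label{lem-rapid}
The tensor $h$ and all its covariant derivatives decay rapidly.
\end{lemma}

\begin{proof}
Since $f_i=|V|_{g_i}^2+\R_{g_i}$, the ratio $f_2/f_1$ tends to $1$. Proposition \ref{prop-flow} applies to both metrics, with the same flow $\varphi_t$, and $g_1(s)$ and $g_2(s)$ have the same $C^1$ limit. Hence in coordinates $h(s)=O(s^{\delta/2})$, $\partial h(s)=O(s^{(\delta-1)/2})$ and $\partial^kh(s)=O(s^{-k/2})$. This means that $|h|+|\nabla h|=O(r^{-\delta})$ and that each $\nabla^kh$ is bounded.

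As in \cite{DS}, where the idea is credited to Kotschwar, we use the Bianchi one-form $B:=\mathcal{B}_gh$, where $\mathcal{B}_g:=\dv_g-\frac12d\tr_g$. The standard expansion of the Ricci tensor and \eqref{eq-h} give
\begin{equation}\label{eq-h-ell}
\Delta_fh=\Li_Bg+O\big(r^{-\delta}|h|+|h||\nabla^2h|+|\nabla h|^2\big).
\end{equation}
Since $\Li_Vg=g+2\Ric(g)$ and $\mathcal{B}_{cg}=c^{-1}\mathcal{B}_g$ for constant $c$,
$$\Li_VB=\mathcal{B}_g(\Li_Vh-h)+\Ric(g)\ast\nabla h+\nabla\Ric(g)\ast h.$$
By \eqref{eq-h} and the Bianchi identities of both metrics, the first term on the right is $2(\mathcal{B}_g-\mathcal{B}_{g_2})\Ric(g_2)$. So $|\Li_VB|\leq Cr^{-\delta}(|h|+|\nabla h|)$. As $B=o(r^{-1})$, the form $\varphi_t^*B$ tends to $0$ when $t\to+\infty$. Integrating from infinity,
\begin{equation}\label{eq-B}
|B|(p)\leq C\int_0^\infty e^{t/2}\big(r^{-\delta}(|h|+|\nabla h|)\big)(\varphi_tp)\,dt.
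\end{equation}

Let $\nu_*\geq\delta$ be the supremum of the exponents $\nu$ with $h=O(r^{-\nu})$, and suppose it is finite. Interpolation in the charts of proposition \ref{prop-flow}(3) gives $\nabla^kh=O(r^{-\nu})$ for all $k$ and all $\nu<\nu_*$. Take $\nu$ so close to $\nu_*$ that $\nu+\delta$ and $2\nu$ both exceed $\nu_*+1$. Then $B=O(r^{-\nu-\delta})$ by \eqref{eq-B}, and $\nabla B=O(r^{-\nu_*-1})$ by interpolation. So \eqref{eq-h-ell} gives $\Delta_fh=O(f^{-\ell})$ with $2\ell=\nu_*+1$. For large $f$ one has $\Delta_ff^{-\ell}\leq-\frac\ell2f^{-\ell}$. Since $h$ tends to $0$, the maximum principle applied to $|h|-Cf^{-\ell}$ gives $h=O(r^{-\nu_*-1})$, a contradiction. Thus $h$ decays rapidly, and so do its derivatives by interpolation.
\end{proof}

Regard the curvature as a $(1,3)$-tensor and define
$$T:=\nabla^{g_2}\Rm(g_2)-\nabla\Rm(g),\qquad\bh:=(h,\nabla h,\nabla^2h).$$
Let $\tr T:=\nabla^{g_2}\Ric(g_2)-\nabla\Ric(g)$, which is a contraction of $T$.

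\begin{prop}\label{prop-system}
There is a fixed contraction $\mathcal{L}$, built from $g$ alone, such that
\begin{align}
\Delta_fT+\tfrac32T&=\cO^{-\delta}\ast T+\cO^{-\delta}\ast\bh,\label{eq-T}\\
\nabla_V\nabla h+\tfrac12\nabla h&=2\tr T+\cO^{-\delta}\ast h+\cO^{-\delta}\ast\nabla h,\label{eq-dh}\\
\nabla_V\bh&=\cO^0\ast\bh+\cO^0\ast T+\cO^0\ast\nabla T,\label{eq-bh}\\
T&=\mathcal{L}(\nabla^3h)+O(r^{-\delta}|\bh|).\label{eq-T-h}
\end{align}
\end{prop}

\begin{proof}
We use lemma \ref{lem-rapid} and proposition \ref{prop-flow}(2) to bound the coefficients. Put $A:=\nabla^{g_2}-\nabla=g_2^{-1}\ast\nabla h$. Then
$$S:=\Rm(g_2)-\Rm(g)=\nabla A+A\ast A=\cO^0\ast\bh,\qquad T=\nabla S+A\ast\Rm(g_2).$$
This gives \eqref{eq-T-h}. Subtract the identities \eqref{eq-dRm} for $g$ and $g_2$. The difference of the quadratic terms has the form $\cO^{-\delta}\ast(T,S,h)$, and $(\Delta_{g_2}-\Delta)\nabla^{g_2}\Rm(g_2)=\cO^{-\delta}\ast\bh$. Since $\Li_VT=\nabla_VT+\frac32T+\Ric(g)\ast T$, we obtain \eqref{eq-T}.

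For any tensor $u$,
$$\nabla(\nabla_Vu)=\nabla_V\nabla u+\tfrac12\nabla u+\Ric(g)\ast\nabla u+\Rm(g)(V,\cdot,\cdot,\cdot)\ast u,$$
and $\Rm(g)(V,\cdot,\cdot,\cdot)$ is a linear expression in $\nabla\Ric(g)$. So differentiating \eqref{eq-h} gives \eqref{eq-dh}. The three components of \eqref{eq-bh} are \eqref{eq-h}, \eqref{eq-dh} and the derivative of \eqref{eq-dh}.
\end{proof}

The expected size of $T$ is
$$m:=f^{\frac{3-n}2}e^{-f}.$$
By \eqref{eq-id}, $\nabla\log m=(-1+\cO^{-2})V$, $\nabla_V\log m=-f+\cO^0$ and $\Delta_fm=(-\frac32+\cO^{-\delta})m$. Hence, for any tensor $u$,
\begin{equation}\label{eq-conj}
\big(\Delta_f+\tfrac32\big)(mu)=m\big(\Delta u-\nabla_Vu+\cO^{-1}\ast\nabla u+\cO^{-\delta}u\big).
\end{equation}
Sharp Gaussian bounds for a single linear equation go back to \cite{De2}. The next result treats the coupled system.

\begin{theo}\label{theo-gauss}
One has $|T|+|\bh|+r^{-1}|\nabla T|\leq Cm$.
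\end{theo}

\begin{proof}
Choose $C_0$ such that
$$|\Delta_fT+\tfrac32T|\leq C_0r^{-\delta}(|T|+|\bh|),\qquad|\nabla_V\bh|\leq C_0(|\bh|+|T|+|\nabla T|),$$
and let $\ell:=C_0+3$. For $\varepsilon>0$ define
$$\beta_0:=(1-f^{-\frac14})m,\quad\beta:=\beta_0+\varepsilon f^{-\ell},\quad\hat\beta:=\beta_0+\varepsilon f^{\frac12-\ell},\quad\gamma:=f^{-\frac14}\beta_0+\varepsilon f^{-\ell}.$$
We work on $\{f\geq a\}$ with $a$ large. Constants $C$ depend on neither $a$ nor $\varepsilon$. Constants $C_a$ may depend on $a$ but not on $\varepsilon$. By \eqref{eq-conj}, \eqref{eq-id} and $\delta>1$,
\begin{equation}\label{eq-barrier}
\big(\Delta_f+\tfrac32\big)\beta\leq-\frac\gamma8,\qquad\beta\leq\hat\beta\leq\sqrt f\,\beta,\qquad r^{-\delta}\hat\beta\leq Ca^{\frac{1-\delta}2}\gamma.
\end{equation}
By lemma \ref{lem-rapid}, the following suprema over $\{f\geq a\}$ are finite and attained:
$$\Lambda_0:=\sup\frac{|T|}{\beta},\qquad\Lambda_1:=\sup\frac{|\nabla T|}{\sqrt f\,\beta},\qquad\Lambda_2:=\sup\frac{|\bh|}{\hat\beta}.$$

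As $\bh$ decays rapidly, Gronwall's inequality from infinity gives
$$|\bh|(p)\leq C_0(\Lambda_0+\Lambda_1)\int_0^\infty e^{C_0t}(\sqrt f\,\beta)(\varphi_tp)\,dt.$$
By \eqref{eq-f-flow}, the part $\beta_0$ of $\beta$ contributes at most $C(f^{-1/2}\beta_0)(p)$ to the integral, and the other part at most $C\varepsilon f(p)^{1/2-\ell}$. So $\Lambda_2\leq C(\Lambda_0+\Lambda_1)$.

Let $f(p)\geq a+2$. On the ball $B_p:=B(p,f(p)^{-1/2})$ the function $f$ varies by at most $2$, and $\Delta_f$ has uniformly bounded coefficients once $B_p$ is rescaled to unit size. The interior gradient estimate gives
$$f(p)^{-1/2}|\nabla T|(p)\leq C\sup_{B_p}\big(|T|+f^{-1}|\Delta_fT|\big)\leq C(\Lambda_0+a^{-1}\Lambda_2)\beta(p).$$
On $\{a\leq f\leq a+2\}$ we simply use $\beta\geq\beta_0$. For large $a$ it follows that
$$\Lambda_1+\Lambda_2\leq C\Lambda_0+C_a.$$

If $\Lambda_0$ is zero or is attained on $\{f=a\}$, then $\Lambda_0\leq C_a$. Otherwise $|T|-\Lambda_0\beta$ has an interior maximum equal to zero, at a point where $T\neq0$. There, by \eqref{eq-barrier},
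$$0\geq\big(\Delta_f+\tfrac32\big)(|T|-\Lambda_0\beta)\geq\Big(\frac{\Lambda_0}8-Ca^{\frac{1-\delta}2}(\Lambda_0+C_a)\Big)\gamma.$$
Fix $a$ large. In all cases $\Lambda_0+\Lambda_1+\Lambda_2\leq C_a$, and we let $\varepsilon$ go to $0$.
\end{proof}

\section{Proof of theorem \ref{theo-A}}\label{sec-A}

\subsection{A backward parabolic system}
Introduce the rescaled tensors
$$U:=\frac Tm,\qquad Y:=\frac{\bh}m,\qquad Z:=\frac{f\,\nabla h}m,\qquad H:=f^{\frac n2}e^fh.$$
By theorem \ref{theo-gauss}, $U$ and $Y$ are bounded. Proposition \ref{prop-system} and \eqref{eq-conj} give
\begin{align}
\Delta U-\nabla_VU&=\cO^{-1}\ast\nabla U+\cO^{-\delta}\ast U+\cO^{-\delta}\ast Y,\label{eq-U}\\
\nabla_VY-fY&=\cO^0\ast Y+\cO^1\ast U+\cO^0\ast\nabla U,\label{eq-Y}\\
\nabla_VZ-fZ&=\cO^0\ast Z+f\big(2\tr U+\cO^{-\delta}\ast Y\big),\label{eq-Z}\\
\nabla_VH-fH&=\cO^0\ast H+f\,Z(f^{-1/2}V,\cdot,\cdot).\label{eq-H}
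\end{align}

As in appendix \ref{sec-app}, we realize $X$ as a level set of $f$, with a relatively compact neighborhood $\cU$. Around each point of $X$ choose coordinates on a ball $B_{2\rho_0}\subset\cU$, with $g_C=\delta_{ij}$ at the center and with bounds that are uniform in the point. Put $Q_\rho:=B_\rho\times(0,\rho^2]$. We write $U(x,s)$ for the components of $U(s)$, and similarly for the other tensors. Let $\ba:=(g^{ij}(x,s))$ and let
$$P:=\partial_s+\partial_i(\ba^{ij}\partial_j\,\cdot\,)$$
act on each component. By proposition \ref{prop-flow}, $\ba$ is uniformly elliptic and
\begin{equation}\label{eq-a}
\ba(0,0)=I,\qquad|\partial\ba|+\sqrt s\,|\partial_s\ba|\leq M.
\end{equation}
Here $\partial$ denotes spatial derivatives. By \eqref{eq-dict},
$$(\Delta U-\nabla_VU)(s)=s(\partial_s+\Delta_{g(s)})U(s)+(\Ric(g)\ast U)(s).$$
The Christoffel symbols of $g(s)$ are bounded and their first derivatives are $O(s^{-1/2})$. Since $r\circ\varphi_{-\log s}$ is comparable to $s^{-1/2}$ on $\cU$, equation \eqref{eq-U} gives
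\begin{equation}\label{eq-P}
|PU|\leq C\big(s^{-1/2}|U|+s^{-1/2}|Y|+|\partial U|\big).
\end{equation}

Let $f_0:=r^2/4$. By \eqref{eq-dict} again, an equation $\nabla_Vu-fu=\cO^0\ast u+fG$ becomes
\begin{equation}\label{eq-ode}
s^2\partial_su+f_0u=O(s)u-(f_0+O(s))G.
\end{equation}
Let $\kappa:=\frac12\inf_{\cU}f_0>0$ and
$$K(s,\sigma):=\sigma^{-2}e^{-\kappa(1/\sigma-1/s)},\qquad0<\sigma\leq s\leq1.$$
Then
\begin{equation}\label{eq-schur}
\sup_s\int_0^sK(s,\sigma)\,d\sigma+\sup_\sigma\int_\sigma^1K(s,\sigma)\,ds<+\infty,
\end{equation}
and the same is true with $\kappa/2$ in place of $\kappa$. For the second integral, use $\sigma^{-2}\leq4s^{-2}$ if $s\leq2\sigma$, and $K\leq\sigma^{-2}e^{-\kappa/(2\sigma)}$ otherwise.

\begin{lemma}\label{lem-ode}
Assume that $|s^2\partial_su+f_0u|\leq C_0s|u|+G$ and that $e^{-f_0/s}u=O(s^N)$ for all $N$. Then
$$|u(x,s)|\leq C\int_0^sK(s,\sigma)G(x,\sigma)\,d\sigma.$$
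In particular $u$ is bounded if $G$ is, and $u\to0$ uniformly as $s\to0$ if $G$ does.
\end{lemma}

\begin{proof}
Gronwall's inequality for $e^{-f_0/s}u$ gives the bound with the kernel $(s/\sigma)^{C_0}\sigma^{-2}e^{-f_0(1/\sigma-1/s)}$. This kernel is at most $CK$, because $1/\sigma-1/s\geq s/\sigma-1$.
\end{proof}

By lemma \ref{lem-rapid}, the decay hypothesis holds for $Y$, $Z$, $H$ and all their spatial derivatives. In particular \eqref{eq-Y} implies
\begin{equation}\label{eq-O}
|Y(x,s)|\leq C\int_0^sK(s,\sigma)\big(|U|+\sqrt\sigma\,|\partial U|\big)(x,\sigma)\,d\sigma.
\end{equation}

\begin{lemma}\label{lem-reg}
Let $\ba$ be uniformly elliptic and satisfy \eqref{eq-a}. Let $u$ be a smooth vector valued function on $Q_{2\rho}$ with $|u|\leq M$ and $|Pu|\leq M(s^{-1/2}+|\partial u|)$. Then $u$ is H\"older continuous on $\overline{Q_\rho}$, $\sqrt s\,|\partial u|\leq Cs^{\gamma}$ on $Q_\rho$ for some $\gamma>0$, and $\partial u$ is H\"older continuous on $\overline{Q_\rho}\cap\{s\geq\varepsilon\}$ for each $\varepsilon>0$. All bounds depend only on $M$, $\rho$, $\varepsilon$, the dimensions and the ellipticity.
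\end{lemma}

\begin{proof}
The operator $P$ is forward parabolic in the variable $-s$, so $s=0$ is the final time. Interior $W^{2,1}_p$ estimates on the cylinders $B_{\sqrt s/4}(x)\times[s,3s/2]$ give the last assertion, and the bound $\sqrt s\,|\partial u|\leq C$ on $Q_{3\rho/2}$. Thus $|Pu|\leq Cs^{-1/2}$, which lies in $L^{3/2}_sL^\infty_x$. The De Giorgi--Nash theorem allows a right-hand side in $L^{q'}_sL^q_x$ with $1/q'+n/(2q)<1$ \cite[Chapter III, Theorem 10.1]{LSU}. Applied to each component, it gives the H\"older bound up to $s=0$. Finally, the interior estimate for $u-u(x,s)$ on the same cylinders gives $\sqrt s\,|\partial u|\leq Cs^\gamma$.
\end{proof}

\subsection{The obstruction tensor}

\begin{proof}[Proof of theorem \ref{theo-A}]
By \eqref{eq-P} and lemma \ref{lem-reg}, $U$ extends continuously to $s=0$, with value $U_0$, say. Write \eqref{eq-Z} in the form \eqref{eq-ode}. Lemma \ref{lem-ode} shows first that $Z$ is bounded. Applied to $Z+2\tr U_0$, it then shows that $Z(s)\to Z_0:=-2\tr U_0$ uniformly. Since $(f^{-1/2}V)(s)\to\partial_r$, the same argument for \eqref{eq-H} shows that $H$ is bounded and that $H(s)\to\mathfrak{h}:=-Z_0(\partial_r,\cdot,\cdot)$. By \eqref{eq-h},
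\begin{equation}\label{eq-ric}
2f^{\frac n2-1}e^f\big(\Ric(g_2)-\Ric(g)\big)=Z(f^{-1/2}V,\cdot,\cdot)+\cO^{-2-\delta}\ast H,
\end{equation}
and the limit of this tensor is $-\mathfrak{h}$. As $\varphi_t^*H(s)=e^tH(se^{-t})$, the convergence extends to the whole end, and $\varphi_t^*\mathfrak{h}=e^t\mathfrak{h}$.

We now determine the structure of $\mathfrak{h}$ and $U_0$. Let $m_0:=f^{-n/2}e^{-f}$. Fix $x\in\cU$, put $\xi:=df_0(x)$, and use the variable $z$ defined by $x'=x+sz$. In this variable the coefficients of $g(s)$ converge smoothly to constants as $s\to0$. Since $sf(s)\to f_0$ in $C^1$, we have $m_0(x+sz,s)/m_0(x,s)\to e^{-\xi(z)}$. So $h(x+sz,s)/m_0(x,s)\to e^{-\xi(z)}\mathfrak{h}(x)$ locally uniformly in $z$. Differentiate this $k$ times and use $\xi=\sqrt{f_0}\,dr$. In the sense of distributions in $z$,
$$\frac{(f^{-k/2}\nabla^kh)(x+sz,s)}{m_0(x,s)}\longrightarrow e^{-\xi(z)}(-dr)^{\otimes k}\otimes\mathfrak{h}(x).$$
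For $k=3$, \eqref{eq-T-h} and $m=f^{3/2}m_0$ give
$$U_0=-\mathcal{L}(dr\otimes dr\otimes dr\otimes\mathfrak{h}).$$
Next, $Z$ and $H$ are bounded, so \eqref{eq-B} gives $B=o(f^{1/2}m_0)$. The case $k=1$ therefore yields $\mathfrak{h}(\partial_r,\cdot)=\frac12(\tr_{g_C}\mathfrak{h})\,dr$. Together with homogeneity, this says that $-\mathfrak{h}/2=r^2\Ricinf+(\tr_{g_X}\Ricinf)dr^2$ for a continuous tensor $\Ricinf$ on $X$. We record that, if $\pi:\cU\to X$ is the projection along the flow lines,
\begin{equation}\label{eq-U0}
|U_0|\leq C\,|\Ricinf|\circ\pi.
\end{equation}

Finally, let $g$ be smooth at infinity. Then \eqref{eq-U} and \eqref{eq-Y} read
$$PU=c\ast\partial U+c\ast U+c\ast Y,\qquad s^2\partial_sY+f_0Y=s\,c\ast Y+c\ast U+c\ast\partial U,$$
where $\ba$ and the coefficients $c$ have all their spatial derivatives bounded uniformly in $s$. Let $\mathcal{H}^k$ be the space of functions whose spatial derivatives of order at most $k$ are square integrable, up to $s=0$, locally in $\cU$. Lemma \ref{lem-reg} gives $U\in\mathcal{H}^1$. Suppose $U\in\mathcal{H}^{k+1}$. Differentiate the second equation $j$ times for $j=0,\dots,k$ in turn. Lemma \ref{lem-ode}, \eqref{eq-schur} and Schur's test give $Y\in\mathcal{H}^k$. So $PU\in\mathcal{H}^k$, and interior energy estimates give $U\in\mathcal{H}^{k+2}$. Hence $U$ and $\partial_sU$ belong to every $\mathcal{H}^k$, and all spatial derivatives of $U$ are bounded up to $s=0$. Differentiating \eqref{eq-Y}, \eqref{eq-Z}, \eqref{eq-H} and applying lemma \ref{lem-ode}, the same holds successively for $Y$, $Z$ and $H$. The uniform limits above are therefore smooth limits.
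\end{proof}

\begin{rk}\label{rk-gauge}
In \cite{De} the ends are identified so that the potential functions agree, rather than the vector fields. In our identification $d(f_2-f_1)=h(V,\cdot)$ and $f_2-f_1\to0$, so $f_2-f_1=O(m_0)$. The two identifications thus differ by a displacement along the flow lines of size $O(m_0/r)$, with derivative $O(m_0)$. This changes $\Ric(g_2)$ by $O(r^{-\delta}m_0)$, which does not affect the obstruction tensor.
\end{rk}

\section{Carleman inequalities}\label{sec-carl}

The first inequality is local on the cone. It is a variant of those in \cite{EF,EFV}, with an explicit weight and no remainder term.

\begin{prop}\label{prop-carl-loc}
Let $\ba$ satisfy \eqref{eq-a} on $Q_{\rho_0}$. There are $\rho>0$, $\Lambda\geq1$, $\alpha_0$ and $C$, depending only on $n$, $M$ and $\rho_0$, with the following property. For $\alpha\geq\alpha_0$ put
$$\tau:=\frac1{4\Lambda^2\alpha},\qquad G_\alpha(x,s):=s^{1-4\alpha}\exp\Big(8\Lambda\alpha^{3/2}\sqrt s-\frac{|x|^2}{4s}\Big).$$
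Then every $u\in C_c^\infty(B_\rho\times(0,\tau))$ satisfies
$$\iint\Big(\alpha^2\frac{u^2}s+\alpha|\partial u|^2\Big)G_\alpha\,dx\,ds\leq C\iint|Pu|^2G_\alpha\,dx\,ds.$$
\end{prop}

\begin{proof}
Use the variables $t=-\log s$ and $y=x/\sqrt s$. Put $\eta:=\sqrt s=e^{-t/2}$ and $\jy:=(1+|y|^2)^{1/2}$. In this proof $\nabla$ and $\dv$ are Euclidean and act in $y$, and $\|\cdot\|$ is the norm of $L^2(dy)$ at fixed $t$. We have
$$sP=-\partial_t-\tfrac12y\cdot\nabla+\dv(\ba\nabla\,\cdot\,),\qquad|\ba-I|+|\partial_t\ba|\leq C\eta\jy,\qquad|\nabla\ba|\leq C\eta.$$
Take $\rho$ small and $\alpha_0$ large, so that $\eta\jy\leq1$ and $|\ba-I|\leq\frac12$ on the support of $u$. Define
$$\theta(t):=\big(2\alpha-\tfrac n4\big)t+4\Lambda\alpha^{3/2}\eta,\qquad\lambda:=\theta'+\tfrac n4=2\alpha-2\Lambda\alpha^{3/2}\eta.$$
For $s\leq\tau$ one has $\alpha\leq\lambda\leq2\alpha$, and $\lambda'=\Lambda\alpha^{3/2}\eta$. With $w:=e^{\theta-|y|^2/8}u$, a direct computation gives
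\begin{equation}\label{eq-conj-P}
e^{\theta-|y|^2/8}sPu=-\cD w-\cS w+\tfrac12(\dv W)w,
\end{equation}
where
$$W:=\tfrac12(\ba-I)y,\quad q:=\frac{|y|^2}8-\frac{\ba y\cdot y}{16},\quad\cD:=\partial_t-W\cdot\nabla,\quad\cS:=-\dv(\ba\nabla\,\cdot\,)+q-\lambda.$$
On the support of $u$,
$$\frac{|y|^2}{32}\leq q\leq|y|^2,\qquad|\nabla W|+|\cD\ba|\leq C\eta\jy,\qquad|\cD q|\leq C\eta\jy^3.$$
Integration by parts gives
\begin{align*}
2\iint\cD w\,\cS w={}&\iint(\dv W)\,\ba\nabla w\cdot\nabla w-(\cD\ba)\nabla w\cdot\nabla w-2\ba^{ij}\nabla_iw\,\nabla_jW^k\,\nabla_kw\\
&+\iint\big(\lambda'-\cD q+(q-\lambda)\dv W\big)w^2\\
\geq{}&\int\lambda'\|w\|^2dt-C\iint\eta\jy\big(|\nabla w|^2+\jy^2w^2+\alpha w^2\big).
\end{align*}

To bound the error term, put $\mathcal{N}:=\|\cS w\|+\alpha\|w\|$. Let $\omega$ be $1$ or $\jy$. Integrate $\omega w\,\cS w$ in $y$ and use $|\nabla\omega|\leq\omega$. This gives
$$\int\omega\big(|\nabla w|^2+\jy^2w^2+\alpha w^2\big)dy\leq C\|\omega w\|\,\mathcal{N}.$$
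With $\omega=1$ we get
\begin{equation}\label{eq-osc}
\|\nabla w\|^2+\|\jy w\|^2\leq C\alpha^{-1}\mathcal{N}^2.
\end{equation}
With $\omega=\jy$, the right-hand side is then at most $C\alpha^{-1/2}\mathcal{N}^2$. Hence, for a constant $C_1$ that does not depend on $\Lambda$,
$$\int\|\cD w+\cS w\|^2dt\geq\int\big(1-C_1\eta\alpha^{-1/2}\big)\|\cS w\|^2+(\Lambda-C_1)\alpha^{3/2}\eta\|w\|^2\,dt.$$
Choose $\Lambda:=C_1+1$ and $\alpha_0$ large. Since $\eta\sqrt\alpha\leq1$, the right-hand side is at least $\frac14\int\eta^2\mathcal{N}^2dt$. By \eqref{eq-osc},
$$\int\eta^2\big(\alpha^2\|w\|^2+\alpha\|\nabla w\|^2+\alpha\|\jy w\|^2\big)dt\leq C\int\|\cD w+\cS w\|^2dt.$$
The last term of \eqref{eq-conj-P} is bounded by $C\eta\jy|w|$, so it is absorbed for large $\alpha$. It remains to note that $e^{\theta-|y|^2/8}\sqrt s\,|\partial u|\leq|\nabla w|+|y||w|$ and $s^2e^{2\theta-|y|^2/4}dy\,dt=G_\alpha\,dx\,ds$.
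\end{proof}

The second inequality is global on the end. It follows from a virial argument, as in \cite{Do,De}. The weight $e^{\alpha r}$ is convex enough that no pinching of the Ricci curvature is needed.

\begin{prop}\label{prop-carl-glob}
There are $a_0$ and $C$ such that, for all $\alpha\geq1$ and all smooth tensors $u$ of a given type with compact support in $\{f>a_0\}$,
$$\int\big(\alpha^2|u|^2+|\nabla u|^2\big)e^{4\alpha\sqrt f}d\mu_g\leq C\int|\Delta u-\nabla_Vu|^2e^{4\alpha\sqrt f}d\mu_g.$$
\end{prop}

\begin{proof}
Let $\psi:=2\alpha\sqrt f$ and $w:=e^\psi u$. Then $e^\psi(\Delta u-\nabla_Vu)=F-(\Delta\psi)w$, where
$$F:=\Delta w+qw-\mu\nabla_Vw,\qquad\mu:=1+\frac{2\alpha}{\sqrt f},\qquad q:=\big(\alpha^2+\alpha\sqrt f\big)\Big(1-\frac{\R_g}f\Big).$$
Uniformly in $\alpha\geq1$ and for large $f$, we have
$$|\Delta\psi|\leq C\mu,\qquad q\geq\frac{\alpha^2}2,\qquad\mu\leq\frac{Cq}r,\qquad\nabla_Vq\geq-\frac{Cq}r.$$
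Integrate by parts, using $\nabla^2f=g/2+O(r^{-\delta})$ and $\Rm(g)(V,\cdot,\cdot,\cdot)=O(r^{-\delta})$:
\begin{align*}
-2\int\langle\Delta w,\nabla_Vw\rangle&=\int\big(1-\tfrac n2\big)|\nabla w|^2+O(r^{-\delta})\big(|\nabla w|^2+|w|^2\big),\\
-2\int q\langle w,\nabla_Vw\rangle&=\int\big(\nabla_Vq+\tfrac n2q+O(r^{-\delta})q\big)|w|^2,\\
-\int\langle F,w\rangle&=\int|\nabla w|^2-q|w|^2+\mu\langle\nabla_Vw,w\rangle.
\end{align*}
Bound $\frac{n-1}2\mu|\nabla_Vw||w|$ by $\mu|\nabla_Vw|^2+C\mu|w|^2$. For $a_0$ large we obtain
$$-\int\Big\langle F,2\nabla_Vw+\frac{n-1}2w\Big\rangle\geq\int\mu|\nabla_Vw|^2+\frac14|\nabla w|^2+\frac14q|w|^2.$$
By the Cauchy--Schwarz inequality,
$$\int|\nabla w|^2+q|w|^2\leq C\int\frac{|F|^2}\mu\leq C\int e^{2\psi}|\Delta u-\nabla_Vu|^2+C\int\mu|w|^2.$$
The last term is absorbed for $a_0$ large. We conclude with $e^\psi|\nabla u|\leq|\nabla w|+2\alpha|w|$.
\end{proof}

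\section{Proof of theorem \ref{theo-B}}\label{sec-B}

\subsection{The final step}
We first conclude under the assumption that $U$ and $Y$ themselves have Gaussian decay.

\begin{theo}\label{theo-final}
Assume that $(|U|^2+|\nabla U|^2+|Y|^2)e^{cf}$ is integrable near infinity for some $c>0$. Then $h=0$ near infinity.
\end{theo}

\begin{proof}
Let $a$ be large, $\Omega:=\{f>a+1\}$ and $\alpha\geq1$. By \eqref{eq-Y},
$$\dv\big(|Y|^2e^{4\alpha\sqrt f}V\big)\geq\big(f|Y|^2-C|U|^2-C|\nabla U|^2\big)e^{4\alpha\sqrt f}$$
on $\Omega$, with $C$ independent of $a$ and $\alpha$. The outward flux through $\partial\Omega$ is nonpositive, and the flux through $\{f=R\}$ tends to $0$ along a sequence $R\to+\infty$. So
\begin{equation}\label{eq-Y-glob}
\int_\Omega|Y|^2e^{4\alpha\sqrt f}\leq C\int_\Omega\big(|U|^2+|\nabla U|^2\big)e^{4\alpha\sqrt f}.
\end{equation}
Let $\chi$ be a smooth function equal to $0$ on $\{f\leq a\}$ and to $1$ on $\Omega$. Proposition \ref{prop-carl-glob} applies to $\chi U$: the error from a cutoff at $f\approx R$ tends to $0$ by the integrability assumption. By \eqref{eq-U} and \eqref{eq-Y-glob},
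$$\int_\Omega\big(|U|^2+|\nabla U|^2\big)e^{4\alpha\sqrt f}\leq\frac Ca\int_\Omega\big(|U|^2+|\nabla U|^2\big)e^{4\alpha\sqrt f}+C_ae^{4\alpha\sqrt{a+1}}.$$
Fix $a\geq2C$ and let $\alpha\to+\infty$. Then $U=0$ on $\Omega$, and \eqref{eq-Y-glob} gives $Y=0$ there.
\end{proof}

\subsection{Gaussian decay from a single point}
Call a point of $X$ \emph{flat} if $U_0$ vanishes to infinite order there, or if it is a Lebesgue density point of $\{U_0=0\}\subset\cU$. We use the coordinates of section \ref{sec-A} centered at such a point, and put
$$N(x,s):=|U|+\sqrt s\,|\partial U|.$$
By lemma \ref{lem-reg}, $N$ is continuous up to $s=0$. The next lemma is the analogue for our system of the observation made in \cite{AV}.

\begin{lemma}\label{lem-flat}
At a flat point, $\mathcal{M}(\rho):=\sup_{Q_\rho}N$ is $O(\rho^k)$ for every $k$.
\end{lemma}

\begin{proof}
Suppose that $\rho^{-k}\mathcal{M}(\rho)$ is unbounded for some $k$, and let $\rho_j$ maximize it on $[1/j,\rho_0]$. Then $\rho_j\to0$, $\rho_j^{-k}\mathcal{M}(\rho_j)\to+\infty$, and $\mathcal{M}(L\rho_j)\leq L^k\mathcal{M}(\rho_j)$ for $1\leq L\leq\rho_0/\rho_j$. Put
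$$U_j(x,s):=\mathcal{M}(\rho_j)^{-1}U(\rho_jx,\rho_j^2s),$$
and let $P_j$ be the operator with coefficients $\ba(\rho_jx,\rho_j^2s)$. These coefficients satisfy \eqref{eq-a} and converge to $I$. By \eqref{eq-O}, $|Y|\leq C\mathcal{M}(\rho)$ on $Q_\rho$. So \eqref{eq-P} gives, on $Q_L$,
$$|U_j|\leq L^k,\qquad|P_jU_j|\leq C\rho_jL^ks^{-1/2}.$$
By lemma \ref{lem-reg}, along a subsequence $U_j\to U_\infty$ and $\sqrt s\,\partial U_j\to\sqrt s\,\partial U_\infty$ locally uniformly on $\mathbb{R}^n\times[0,+\infty)$. The limit solves $(\partial_s+\Delta)U_\infty=0$, and $\sup_{Q_1}(|U_\infty|+\sqrt s\,|\partial U_\infty|)=1$. Since $|U_\infty|\leq L^k$ on $Q_L$ for all $L\geq1$, interior derivative estimates show that $U_\infty$ is a polynomial.

We claim that $U_\infty(\cdot,0)=0$. If $U_0$ vanishes to infinite order, then $|U_j(x,0)|\leq C|x|^k\rho_j^k/\mathcal{M}(\rho_j)\to0$. At a density point, every $x\in\mathbb{R}^n$ is a limit of zeros of $U_j(\cdot,0)$. This proves the claim. It follows that $\partial_s^iU_\infty(\cdot,0)=(-\Delta)^iU_\infty(\cdot,0)=0$ for all $i$. So the polynomial $U_\infty$ is zero, a contradiction.
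\end{proof}

\begin{prop}\label{prop-spread}
There are $\rho_1,c>0$, independent of the flat point, such that for all small $\sigma$,
\begin{equation}\label{eq-small}
\int_{\sigma/2}^\sigma\int_{B_{\rho_1}}\big(N^2+|Y|^2\big)dx\,ds\leq e^{-c/\sigma}.
\end{equation}
In particular $U_0=0$ on $B_{\rho_1}$.
\end{prop}

\begin{proof}
We use the notation of proposition \ref{prop-carl-loc}, and decrease $\rho$ so that $\rho^2\leq8\kappa$. Let
$$\Omega_0:=B_{\rho/2}\times(0,\tau/2],\qquad\Omega_1:=\big(B_\rho\times(0,\tau]\big)\setminus\Omega_0.$$
The function $G_\alpha(0,s)/s$ decreases on $(0,\tau]$. So for $x\in B_{\rho/2}$ and $\sigma\leq s\leq\tau$,
$$\frac{G_\alpha(x,s)}s\leq e^{\frac\kappa2(1/\sigma-1/s)}\,\frac{G_\alpha(x,\sigma)}\sigma.$$
Square \eqref{eq-O}, and use the Cauchy--Schwarz inequality and \eqref{eq-schur} for $\kappa$ and $\kappa/2$. This gives, with $C$ independent of $\alpha$,
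\begin{equation}\label{eq-Y-loc}
\iint_{\Omega_0}|Y|^2\frac{G_\alpha}s\leq CI_\alpha,\qquad I_\alpha:=\iint_{\Omega_0}N^2\frac{G_\alpha}s.
\end{equation}
By lemma \ref{lem-flat}, $N=O((|x|^2+s)^k)$ for all $k$. Hence $I_\alpha$ is finite.

Let $u:=\chi(x)\zeta(s/\tau)U$. Here $\chi$ is supported in $B_\rho$ and equals $1$ on $B_{\rho/2}$, while $\zeta$ equals $1$ on $[0,\frac12]$ and vanishes on $[\frac34,+\infty)$. Proposition \ref{prop-carl-loc} applies to the components of $u$: by the same decay of $N$, the error from a cutoff at $s\approx\varepsilon$ tends to $0$ with $\varepsilon$. On $\Omega_0$ we have $|Pu|^2\leq C(N^2+|Y|^2)/s$ by \eqref{eq-P}. On $\Omega_1$ we have $|Pu|\leq C/s$, because $N$ and $Y$ are bounded. At a point of $\Omega_1$, either $s\geq\tau/2$ or $|x|\geq\rho/2$, so
$$s^{-2}G_\alpha\leq e^{4\alpha}s^{-4\alpha-1}e^{-|x|^2/(4s)}\leq(C\alpha)^{4\alpha+1}.$$
The Carleman inequality and \eqref{eq-Y-loc} now give $\alpha I_\alpha\leq CI_\alpha+(C\alpha)^{4\alpha+1}$. Hence there is $C_1\geq8\Lambda^2$ such that, for all large $\alpha$,
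$$\iint_{\Omega_0}\big(N^2+|Y|^2\big)s^{-4\alpha}e^{-|x|^2/(4s)}\leq(C_1\alpha)^{4\alpha}.$$
Given a small $\sigma$, take $\alpha:=(eC_1\sigma)^{-1}$, so that $\sigma\leq\tau/2$. Let $\rho_1:=\min(\rho/2,C_1^{-1/2})$. The left-hand side of \eqref{eq-small} is at most
$$(C_1\alpha\sigma)^{4\alpha}e^{\rho_1^2/(2\sigma)}\leq\exp\Big(-\Big(\frac4e-\frac12\Big)\frac1{C_1\sigma}\Big).$$
This proves \eqref{eq-small}. The constants depend only on $\rho_0$, $\kappa$, the bounds on $N$ and $Y$, and the constants in \eqref{eq-a}, \eqref{eq-P} and \eqref{eq-O}. All of these are uniform along $X$. The last assertion follows from the continuity of $U$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theo-B}]
By \eqref{eq-U0}, either hypothesis provides a flat point. By proposition \ref{prop-spread}, every point of $X$ within a fixed distance of a flat point is flat. Since $X$ is connected, all its points are flat. Cover $X$ by finitely many balls on which \eqref{eq-small} holds. Their union contains $\{\varphi_tx:x\in X,\ |t|<\varepsilon\}$ for some $\varepsilon>0$. With $F:=|U|^2+|\nabla U|^2+|Y|^2$, Fubini's theorem gives
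$$\int_{-\log\sigma}^{-\log(\sigma/2)}\int_XF(\varphi_tx)\,dx\,dt\leq C\sigma^{-1}e^{-c/\sigma}.$$
In the coordinates $(t,x)$, $f$ is comparable to $e^t$ and $d\mu_g$ to $e^{nt/2}dx\,dt$. Summing over dyadic $\sigma$, we see that $Fe^{c'f}$ is integrable near infinity for some $c'>0$. Theorem \ref{theo-final} gives $g_1=g_2$ near infinity. There $f_1=f_2$ too, since $f_i=|V|^2_{g_i}+\R_{g_i}$.
\end{proof}

\subsection{Consequences and optimality}

\begin{proof}[Proof of corollary \ref{coro-C}]
By theorems \ref{theo-A} and \ref{theo-B}, $\Ricinf$ is smooth and vanishes to finite order at each point. So each of its zeros lies in a set $\{v=0,\ dv\neq0\}$, where $v$ is a partial derivative of one of its components in a chart. This proves the first assertion.

Let $u$ be the tensor \eqref{eq-ric}. Since $X$ is compact and $u(s)$ converges smoothly, there are $k$ and $c>0$ with $\max_{j\leq k}|\partial^ju(x,s)|\geq c$ for all $x\in X$ and all small $s$. Taylor's formula and the equivalence of norms on polynomials of degree at most $k$ give $\sup_{B_\rho(x)}|u(\cdot,s)|\geq c'\rho^k$ for all small $\rho$. Write $p=\varphi_{-\log s}x$, so that $f(p)$ is comparable to $1/s$. The ball $B_g(p,1)$ contains $\varphi_{-\log s}(B_\rho(x))$ with $\rho=c''\sqrt s$. The lower bound follows.
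\end{proof}

\begin{proof}[Proof of corollary \ref{coro-D}]
Ricci solitons are real analytic \cite{Iv}. An isometry between connected open subsets of complete, connected and simply connected analytic manifolds extends to a global isometry \cite[Chapter VI, Section 6]{KN}. This gives (1).

For (2), the Ricci flat cone with potential $r^2/4$ is itself a conical end. By corollary \ref{coro-C}, it coincides with $g$ near infinity. By analyticity $\Ric(g)=0$ on $M$, so $\nabla^2f=g/2$. A complete manifold carrying such a function is Euclidean.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop-E}]
We use the reduction to a complex Monge--Amp\`ere equation, as in \cite{CD}. On $\Omega:=\{|z|\geq1\}\subset\mathbb{C}^2$, let $f_0=|z|^2/4$, $V=r\partial_r/2$ and $\omega_0=i\partial\bar\partial|z|^2/2$. A K\"ahler form $\omega=\omega_0+i\partial\bar\partial\psi$ defines an expander with vector field $V$ if
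\begin{equation}\label{eq-MA}
2\log(\omega^2/\omega_0^2)+V\psi-\psi=0.
\end{equation}
If $\psi$ is invariant under $z\mapsto e^{i\theta}z$, then $V$ is the gradient of $f_0+\frac12V\psi$. Equation \eqref{eq-MA} has the form $L\psi=Q(\partial^2\psi)$, where $L:=\Delta+V-1$ and $Q$ is smooth and vanishes to second order at $0$.

We have $Le^{-3f_0/4}\leq-e^{-3f_0/4}$. Suppose that the $C^{1/2}$ norm of $F$ on the unit ball around $z$ is $O(e^{-f_0(z)})$. By exhaustion and the maximum principle, the Dirichlet problem for $L\psi=F$ with smooth boundary data has a unique decaying solution, which is $O(e^{-3f_0/4})$. The constants in the Schauder estimates for $L$ on unit balls grow polynomially in $|z|$. So the data control the norm
$$\|\psi\|:=\sup_ze^{f_0(z)/2}\|\psi\|_{C^{2,1/2}(B(z,1)\cap\Omega)}.$$
Let $k:=N+2$. For small $\varepsilon>0$, the contraction principle gives a solution of \eqref{eq-MA} with $\psi=\varepsilon\operatorname{Re}\,(z_1\bar z_2)^k$ on $\partial\Omega$, unique in a small ball for this norm. By elliptic regularity it is smooth, and all its derivatives decay exponentially.

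Let $\sigma(z_1,z_2):=(e^{i\pi/k}z_1,z_2)$. By uniqueness, $\psi$ is invariant under $\sigma^2$ and under $z\mapsto e^{i\theta}z$. Let $g_1$ be the metric of $\omega$ and $g_2:=\sigma^*g_1$. These are conical ends coming out of $\mathbb{C}^2$, and $\sigma^*(g_2-g_1)=-(g_2-g_1)$. Since $f_1-f_0\to0$, it follows that $\sigma^*\Ricinf=-\Ricinf$. Use the coordinates $(z_1,\arg z_2)$ on $\mathbb{S}^3$ near $(0,1)$. A term of degree $d$ in the Taylor series of a $2$-tensor has weight at most $d+2$, in absolute value, under rotations of $z_1$. Only weights congruent to $k$ modulo $2k$ can occur in $\Ricinf$. So $\Ricinf$ vanishes to order at least $k-2=N$ at $(0,1)$.

Suppose that $\Ricinf\equiv0$. Then $g_1=g_2$ near infinity by theorem \ref{theo-B}. By \eqref{eq-MA}, $v:=\sigma^*\psi-\psi$ satisfies $Vv=v$ there. As $v$ decays, it vanishes near infinity. But $v$ solves a linear second order elliptic equation with smooth coefficients on $\Omega$, so $v\equiv0$ by Aronszajn's theorem \cite{Ar}. This contradicts $v=-2\psi\not\equiv0$ on $\partial\Omega$.
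\end{proof}

In this example the two ends are isometric through $\sigma$, which is not the given identification at infinity. What fails is the conclusion $g_1=g_2$ of theorem \ref{theo-B}.

\appendix
\section{Soliton equations and the associated Ricci flow}\label{sec-app}

A normalized gradient expander satisfies (see \cite[Chapter 1]{Ch})
\begin{equation}\label{eq-id}
\Li_Vg=g+2\Ric(g),\qquad\Delta f=\R_g+\frac n2,\qquad|V|^2=f-\R_g,
\end{equation}
and $\Rm(g)(V,\cdot,\cdot,\cdot)$ is, up to sign, the antisymmetrization of $\nabla\Ric(g)$ in two indices. The $(1,4)$-tensor $\nabla\Rm$ is invariant under scaling of the metric. Its evolution equation along the Ricci flow therefore reads
\begin{equation}\label{eq-dRm}
\Delta\nabla\Rm(g)+\Li_V\nabla\Rm(g)=\Rm(g)\ast\nabla\Rm(g).
\end{equation}

On a conical end, choose $b\geq3$ so large that $|\R_g|\leq1$ on $\{f\geq b-2\}$. Since $\frac d{dt}f(\varphi_tp)=(f-\R_g)(\varphi_tp)$, the flow exists for all $t\geq0$ if $f(p)>b-2$, and
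\begin{equation}\label{eq-f-flow}
e^t(f(p)-1)\leq f(\varphi_tp)-1,\qquad f(\varphi_tp)+1\leq e^t(f(p)+1).
\end{equation}
We identify the link $X$ with $\{f=b\}$ and put $\cU:=\{|f-b|<1\}$. Each point of $\{f\geq b\}$ is $\varphi_{-\log s}x$ for a unique pair $(x,s)\in X\times(0,1]$, and $f$ is comparable to $1/s$ there. For any tensor $u$, definition \eqref{eq-us} gives
\begin{equation}\label{eq-dict}
\begin{gathered}
|u(s)|_{g(s)}=|u|\circ\varphi_{-\log s},\qquad(\nabla u)(s)=\sqrt s\,\nabla^{g(s)}u(s),\\
-s\,\partial_su(s)=(\nabla_Vu+\Ric(g)\ast u)(s).
\end{gathered}
\end{equation}

\begin{prop}\label{prop-flow}
Let $(E,g,\nabla^gf)$ be a conical end of order $\delta\in(1,2]$.
\begin{enumerate}
\item In fixed coordinates on $\cU$, the metrics $g(s)$ are uniformly equivalent, and for all $k\geq0$,
$$|\partial_sg(s)|\leq Cs^{\frac\delta2-1},\qquad|\partial_s\partial g(s)|\leq Cs^{\frac{\delta-3}2},\qquad|\partial^{k+1}g(s)|\leq C_ks^{-\frac k2}.$$
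As $s\to0$, $g(s)$ converges in $C^1$ to a cone metric $g_C=dr^2+r^2g_X$ with $V=r\partial_r/2$. The function $sf(s)$ converges in $C^1$ to $f_0=r^2/4$, and $sf(s)-f_0=O(s^{1+\delta/2})$.
\item $|\nabla^k\Rm(g)|=O(r^{-\delta})$ for all $k\geq0$.
\item In the charts $z\mapsto\varphi_{-\log s}(x+\sqrt s\,z)$, where $x\in X$ and $s$ is small, the metric $g$ is uniformly equivalent to the Euclidean one and has all its derivatives uniformly bounded.
\item If the end is smooth at infinity, all spatial derivatives of $g(s)$, of $(sf(s)-f_0)/s$ and of $s^{\mu/2}W(s)$, for $W=\cO^\mu$, are bounded on $\cU$ uniformly in $s$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq-id}, $g(s)$ is a Ricci flow. By \eqref{eq-f-flow}, $|\Rm(g(s))|\leq Cs^{\delta/2-1}$ on a neighborhood of $\overline{\cU}$. This is integrable in $s$, so the metrics are uniformly equivalent. Shi's local estimates \cite{Sh} on the time interval $[s/2,s]$ give
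$$|\nabla^k\Rm(g(s))|\leq C_ks^{\frac{\delta-k}2-1},$$
which is (2). The Christoffel symbols satisfy $\partial_s\Gamma=g(s)^{-1}\ast\nabla\Ric(g(s))=O(s^{(\delta-3)/2})$, which is integrable because $\delta>1$. Differentiating this equation and integrating from $s=1$ gives $|\partial^k\Gamma|\leq C_ks^{-k/2}$ by induction. This proves the estimates in (1), the $C^1$ convergence of $g(s)$, and (3).

Next, $\partial_s(sf(s))=\R_g\circ\varphi_{-\log s}=O(s^{\delta/2})$ and $d(sf(s))=g(s)(V,\cdot)$. So $sf(s)$ converges in $C^1$ to a positive function $f_0$, at the stated rate. In the limit, $\varphi_t^*g_C=e^tg_C$, $df_0=g_C(V,\cdot)$ and $|V|^2_{g_C}=f_0$. With $r:=2\sqrt{f_0}$, these identities say that $V=r\partial_r/2$ and $g_C=dr^2+r^2g_X$.

If the end is smooth at infinity, each $\nabla^k\Rm(g(s))$ is bounded on $\cU$ uniformly in $s$. The same induction, together with \eqref{eq-dict}, gives (4).
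\end{proof}

\end{document}
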